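\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\eps}{\varepsilon}
\newcommand{\sharpP}{\mathsf{\#P}}
\newcommand{\coNP}{\mathsf{coNP}}
\newcommand{\PH}{\mathsf{PH}}
\newcommand{\cv}{\textsc{ConeVolume}}

\title{Cone Volumes, Chow Parameters,\\ and the Intractability of the Logarithmic Minkowski Problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The logarithmic Minkowski problem asks for a characterization of the
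cone-volume measures of convex bodies. For origin-symmetric bodies the
answer is the subspace concentration condition of B\"or\"oczky, Lutwak,
Yang and Zhang. The general case is a central open problem in convex
geometry. We prove that it has no answer of this kind unless the
polynomial hierarchy collapses: recognizing cone-volume measures is
$\sharpP$-hard, even on a fixed set of $2n+1$ directions in $\R^n$. Without any
assumption, we show that every description of these measures by
polynomial inequalities has total degree at least $2^{(1-o(1))n^2}$. Both
results come from an exact solution of the problem for a family of
measures in every dimension. The answer for this family is expressed by the
Chow parameters of bounded functions on the cube.
\end{abstract}

\section{Introduction}

Pick a point inside a convex pentagon and join it to the five vertices.
This cuts the pentagon into five triangles, one for each side. Suppose
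that the outer normals of the sides are required to be
\[ (1,0),\quad (-1,0),\quad (1,1),\quad (-1,1),\quad (-160,-1). \]
Which lists of five areas can occur?

The answer is delicate. The list $(301,299,150,150,300)$ occurs, and the
list $(401,399,200,200,400)$ does not. We will locate the threshold
between them, and show that locating the corresponding threshold in higher dimensions
is as hard as counting the solutions of a Boolean formula.

\subsection{Relevance to Convex Geometry}

A polytope in $\R^n$ that contains the origin is the union of the cones
from the origin over its facets. Its \emph{cone-volume measure} places the
volume of each cone at the outer unit normal of the corresponding facet.
The definition extends to all convex bodies. The \emph{logarithmic Minkowski
problem} asks for necessary and sufficient conditions for a measure on the
sphere to be a cone-volume measure. The problem goes back to
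Firey~\cite{Firey}, and it is the case $p=0$ of Lutwak's $L_p$ Minkowski
problem~\cite{Lutwak}. It is closely tied to the Gauss curvature flow and to the
logarithmic Brunn--Minkowski inequality; see the survey~\cite{Bsurvey}.

B\"or\"oczky, Lutwak, Yang and Zhang~\cite{BLYZ} solved the problem for
origin-symmetric bodies. Their \emph{subspace concentration condition} says that a
$k$-dimensional subspace carries at most a $k/n$ fraction of the mass, and
it specifies when equality is allowed. Without symmetry the condition remains
sufficient~\cite{CLZ}, but it is not necessary~\cite{Zhu}. The survey~\cite{Bsurvey}
reports that the general case lacks even a conjectured answer.

\subsection{Summary of Results: The Limits of Subspace Concentration}

We show that the general case has no answer resembling the symmetric one,
under a standard complexity assumption. The method is due to Gopalan,
Nisan and Roughgarden~\cite{GNR}, who used it to rule out extensions of Border's
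theorem in auction theory. They observed that a characterization by efficiently checkable
conditions puts a membership problem in $\coNP$. The ellipsoid method
then puts linear optimization in the polynomial hierarchy, and they showed
that this optimization computes a $\sharpP$-hard Khintchine constant.

Our main result is that \emph{it is $\sharpP$-hard to decide whether a finitely
supported rational measure is a cone-volume measure}
(Theorem~\ref{t:hard}).\footnote{Hardness is with respect to polynomial-time
Turing reductions.} Consequently, unless the polynomial hierarchy
collapses, no family of efficiently checkable conditions characterizes these
measures. This holds even if the conditions are nonlinear and exponentially
many, and even if they are combined by a bounded number of alternating quantifiers
(Corollary~\ref{c:none}).

The hard measures satisfy every subspace concentration \emph{inequality}, and
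they fail only the clause about equality. Thus the problem becomes intractable
at the very boundary of the region where the known sufficient condition
applies. It makes no difference whether the origin is allowed to lie on the
boundary of the body.

Our results concern characterizations that, like the one in~\cite{BLYZ}, cover
all dimensions. They do not exclude a good characterization in one fixed
dimension, or one whose conditions are themselves $\sharpP$-hard to check.

\subsection{Summary of Results: Cone Volumes and Chow Parameters}

The argument of~\cite{GNR} needs a convex set over which to optimize, and
the cone-volume measures with a given support need not form one. We find a convex
set in their \emph{complement}.

For a function $f:[-1,1]^d\to[-1,1]$ and a uniformly random point $U$ of the
cube, the numbers $\E[f(U)U_i]$ are the degree-one \emph{Chow parameters} of $f$.
The possible vectors of Chow parameters form a convex body $Z_d$. To each
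$c\in(0,1]^d$ we attach a measure $\nu_c$ in dimension $n=d+1$, with fixed
support and with masses affine in $c$. Theorem~\ref{t:exact} states that
\[ \nu_c \text{ is a cone-volume measure}\quad\Longleftrightarrow\quad c\notin Z_d. \]
The pentagons above are the case $d=1$.

This equivalence also gives an unconditional lower bound. The boundary of
$Z_d$ has a different algebraic piece for each of a large family of Boolean threshold
functions. It follows that any description of the cone-volume measures on our $2n+1$ directions
by polynomial inequalities has total degree at least
$2^{(1-o(1))n^2}$ (Theorem~\ref{t:degree}). For comparison, the subspace concentration
condition on $2n+1$ directions involves only $2^{O(n)}$ linear forms.

\subsection{Related Work}

Several papers give sufficient conditions in the absence of symmetry.
Stancu~\cite{Stancu} studied polygons. Zhu~\cite{Zhu} showed that all
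positive masses are possible if the normals are in general position and do not lie in a closed
hemisphere. B\"or\"oczky, Heged\H{u}s and Zhu~\cite{BHZ} extended this by imposing strict
concentration inequalities only on subspaces that are positively spanned by the
normals they contain. Chen, Li and Zhu~\cite{CLZ} proved that the subspace
concentration condition suffices for arbitrary measures, with the origin
possibly on the boundary. Our existence proof uses the variational scheme
of~\cite{CW,Zhu,BHZ}, which maximizes over the position of the origin and minimizes over the
body. We apply it in a case where a minimizer need not exist, and determine when a
solution does.

Less is known about necessity. Subspace concentration is necessary when the
centroid is at the origin~\cite{HL,BHenk}. B\"or\"oczky and Heged\H{u}s~\cite{BH}
determined the possible masses of two antipodal points, and our Lemma~\ref{l:slab}
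is a crude estimate in the same spirit. Liu, Lu, Sun and Xiong~\cite{LLSX}
solved the problem for quadrilaterals. The work closest to our degree bound is
that of Baumbach and Henk~\cite{BaH}, who showed that the cone-volume vectors
for a fixed set of normals form a semialgebraic set. We know of no earlier
hardness result for the existence question.

Complexity theory has been applied to other parts of Brunn--Minkowski theory. Gritzmann and
Hufnagel~\cite{GH} showed that it is $\sharpP$-hard to reconstruct a polytope from its facet normals
and areas. In that classical problem, existence is decided by a
simple linear condition. Chan and Pak~\cite{CP} showed that the equality cases of
the Alexandrov--Fenchel inequality lie outside the polynomial hierarchy unless
it collapses. In economics, Dughmi and Xu~\cite{DX} adapted the method
of~\cite{GNR} to Bayesian persuasion. The body $Z_d$ is a continuous analog of
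the polytopes used in~\cite{GNR,DX}.

\section{Preliminaries}

\subsection{Cone-Volume Measures}

We refer to Schneider~\cite{Schneider} for standard facts. A \emph{convex body}
is a compact convex set with nonempty interior. Let $P\subset\R^n$ be a convex body
containing the origin, and let $N(x)$ be its outer unit normal, which is defined
at almost every $x\in\partial P$. The \emph{cone-volume measure} of $P$ is
\[ V_P(A)=\frac1n\int_{\{x\in\partial P\,:\,N(x)\in A\}} x\cdot N(x)\,dx
\qquad (A\subseteq S^{n-1}\text{ Borel}). \]
Its total mass is $\vol(P)$. If the origin is interior and $V_P$ has finite
support, then the surface area measure of $P$ has the same support. In that case $P$
is a polytope with exactly those facet normals.

It is convenient to let the origin move. For $o\in P$, we call the measure
$nV_{P-o}/\vol(P)$ the \emph{shares} of $(P,o)$. It has total mass $n$, and the
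share of a facet is
\[ \frac{(\text{distance from $o$ to its hyperplane})\cdot(\text{its area})}{\vol(P)} . \]
Applying an invertible affine map to both $P$ and $o$ preserves the share of
each part of the boundary. By rescaling, a measure of total mass $n$ is a
cone-volume measure if and only if it equals the shares of some pair $(P,o)$.

\subsection{The Subspace Concentration Theorem}

A finite measure $\nu$ on $S^{n-1}$ satisfies the \emph{subspace concentration
condition} if every linear subspace $L$ with $0<\dim L<n$ satisfies
\begin{equation}\label{eq:scc}
\nu(L\cap S^{n-1})\le\frac{\dim L}{n}\,\nu(S^{n-1}),
\end{equation}
with equality only if $\nu$ is concentrated on $L\cup L'$ for some subspace $L'$
complementary to $L$.

\begin{theorem}[\cite{BLYZ}]\label{t:blyz}
A nonzero finite even Borel measure on $S^{n-1}$ is the cone-volume measure of an
origin-symmetric convex body if and only if it satisfies the subspace
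concentration condition.
\end{theorem}

\subsection{Khintchine Constants and the Chow Body}

Throughout, $U$ is uniformly distributed on $[-1,1]^d$.

\begin{definition}
The \emph{Khintchine constant} of $a\in\R^d$ is $K(a)=\E|a\cdot U|$. The \emph{Chow
body} is
\[ Z_d=\{c\in\R^d : a\cdot c\le K(a)\text{ for all }a\in\R^d\}. \]
\end{definition}

The function $K$ is a norm, so $\max_{c\in Z_d}a\cdot c=K(a)$.\footnote{The set of
vectors $\E[f(U)U]$ with $|f|\le1$ is compact and convex, and it also has support function $K$. It
therefore equals $Z_d$.} Both $K$ and $Z_d$ are invariant under sign changes of the
coordinates. We have $K(e_i)=1/2$, and $K(a)\ge|a_i|/2$ by Jensen's inequality. Hence
\begin{equation}\label{eq:round}
\operatorname{conv}\{\pm e_i/2\}\subseteq Z_d\subseteq[-1/2,1/2]^d .
\end{equation}
The $d$th derivative of $s^d|s|/(d+1)!$ is $|s|$. Integrating over one coordinate at a time
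therefore gives, for $a$ with positive entries,
\begin{equation}\label{eq:formula}
K(a)=\frac{1}{2^d\,(d+1)!\,\prod_i a_i}\sum_{x\in\{\pm1\}^d}
\Bigl(\prod_i x_i\Bigr)\sgn(a\cdot x)\,(a\cdot x)^{d+1}.
\end{equation}

The next lemma is the continuous counterpart of a lemma in~\cite{GNR}. Its proof
is in Appendix~\ref{a:khin}.

\begin{lemma}\label{l:khin}
Computing $K(a)$ for a given vector $a$ of positive integers is $\sharpP$-hard.
\end{lemma}

\section{Generalized Concentration Theorems and Computational Complexity}

\subsection{Generalizing the Subspace Concentration Theorem}

A \emph{rational measure} is specified by a dimension $n$, a list of nonzero vectors in
$\mathbb{Z}^n$, and a positive rational mass for the direction of each vector. Let \cv{} be
the problem of deciding whether a given rational measure is a cone-volume measure. A
solution of the logarithmic Minkowski problem must cover these measures in
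particular. We ask of it only that each individual condition be easy to check.

\begin{definition}\label{d:gct}
A \emph{generalized concentration theorem} consists of a polynomial $p$ and a
polynomial-time test $T$ with the following property. A rational measure $\nu$ of
description length $s$ is a cone-volume measure if and only if $T(\nu,y)$
accepts for every string $y$ of length at most $p(s)$.
\end{definition}

The condition in Theorem~\ref{t:blyz} has this form. The string $y$ names a subset of
the given vectors, and the test checks~\eqref{eq:scc} for their span $L$. In case of
equality, it also checks that the vectors outside $L$ span a subspace meeting $L$ only
at the origin. A generalized concentration theorem puts \cv{} in $\coNP$, since a
rejected string certifies that no body exists.

\subsection{An Impossibility Result}

We use the following measures. Write a point of $\R^n$ as $(t,z)$, with
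$t\in\R^d$, $d=n-1\ge1$, and $z\in\R$. Let $\one=(1,\dots,1)\in\R^d$, and fix
\[ \sigma=20n^3 . \]

\begin{definition}\label{d:nu}
For $c\in(0,1]^d$ let $\delta_i=c_i/\sigma$. The measure $\nu_c$, of total mass $n$,
has the following $2n+1$ atoms.
\begin{center}
\begin{tabular}{lll}
name & direction & mass\\ \hline
two \emph{walls} for each $i\le d$ & $(\pm e_i,0)$ & $(1\pm\delta_i)/2$\\
two \emph{roofs} & $(\pm\one,1)$ & $1/4$ each\\
the \emph{floor} & $(-\sigma\one,-1)$ & $1/2$
\end{tabular}
\end{center}
\end{definition}

\begin{theorem}\label{t:exact}
For every $d\ge1$ and $c\in(0,1]^d$, the following are equivalent.
\begin{enumerate}
\item[(i)] $\nu_c$ is the cone-volume measure of a polytope with the origin in its interior.
\item[(ii)] $\nu_c$ is the cone-volume measure of a convex body containing the origin.
\item[(iii)] $c\notin Z_d$.
\end{enumerate}
\end{theorem}

For example, if $d=1$ then $\sigma=160$ and $Z_1=[-1/2,1/2]$. The two lists in the
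Introduction are multiples of $\nu_c$ for $c=160/300$ and $c=160/400$.

We prove Theorem~\ref{t:exact} in Section~\ref{s:houses}, after deriving its computational consequences.

\begin{theorem}\label{t:hard}
\cv{} is $\sharpP$-hard, even for the measures $\nu_c$.
\end{theorem}

\begin{corollary}\label{c:none}
If the polynomial hierarchy does not collapse, then \cv{} lies in none of its
levels. In particular, no generalized concentration theorem exists.
\end{corollary}

\begin{remark}
Every $\nu_c$ satisfies all of the inequalities~\eqref{eq:scc}. Indeed, suppose that a
subspace contains exactly $j$ pairs of wall directions. If it contains no other atom, it has
mass $j$ and dimension at least $j$. Otherwise it has mass at most $j+1$ and
dimension at least $j+1$.
\end{remark}

\begin{proof}[Proof of Theorem~\ref{t:hard} and Corollary~\ref{c:none}]
An oracle for \cv{} decides whether a rational point with no zero coordinate
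lies in $Z_d$. We first replace the coordinates by their absolute values. If one of
them exceeds $1$, the point is outside $Z_d$ by~\eqref{eq:round}. Otherwise
Theorem~\ref{t:exact} applies.

Given an arbitrary rational point $c$ and a rational $\eps>0$, we test a point within
distance $\eps$ of $c$ that has no zero coordinate. The answer certifies either that $c$
is within $\eps$ of $Z_d$, or that the $\eps$-ball around $c$ is not contained in
$Z_d$. This is a weak membership oracle for $Z_d$.

By~\cite[Section~4.3]{GLS}, a linear function can be maximized to within $\eps$
over a convex body given by a weak membership oracle, an inscribed ball and an
enclosing ball. The running time is polynomial in the input length and in $\log(1/\eps)$.
The two balls are provided by~\eqref{eq:round}, so we can approximate $K(a)$ to polynomially
many bits. For a vector $a$ of positive integers, \eqref{eq:formula} shows that
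$2^d(d+1)!\,(\prod_i a_i)\,K(a)$ is an integer. Rounding therefore gives $K(a)$ exactly, and
Lemma~\ref{l:khin} proves the theorem.

If \cv{} belonged to $\Sigma_k^p$, then Toda's theorem~\cite{Toda} would give
$\PH\subseteq\mathsf{P}^{\sharpP}\subseteq\mathsf{P}^{\Sigma_k^p}$. This proves the corollary.
\end{proof}

\section{The Cone Volumes of Houses}\label{s:houses}

This section proves Theorem~\ref{t:exact}. Clearly (i) implies (ii). We show that
(ii) implies (iii) in Section~\ref{ss:nec}, and that (iii) implies (i) in
Section~\ref{ss:suf}.

The idea is that the masses of the walls force the body to be almost a prism over a
box, say with half-sides $\ell=(\ell_1,\dots,\ell_d)$. The sloping floor and the ridge between the
roofs perturb the prism in opposite ways. To first order, the two effects have sizes $c\cdot\ell$
and $K(\ell)$. A solution exists exactly when the first can exceed the second.

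\subsection{Preliminaries}

Let $S(t)=\sum_i t_i$. Every polytope whose facet normals are the directions in
Definition~\ref{d:nu} is a translate of a \emph{house}
\[ P(\ell,w,H)=\bigl\{(t,z): |t_i|\le\ell_i\text{ for all }i,\quad
-\sigma S(t)\le z\le H-|w+S(t)|\bigr\}, \]
with all $\ell_i>0$. Its \emph{box} is $B=\prod_i[-\ell_i,\ell_i]$, and its
\emph{height} is
\[ \omega(t)=H-|w+S(t)|+\sigma S(t). \]
We parametrize a point $o$ as $o=(-\mu_1\ell_1,\dots,-\mu_d\ell_d,\zeta)$, and we
abbreviate
\[ L=\sum_i\ell_i,\qquad M=\sum_i\mu_i\ell_i . \]
The distances from $o$ to the walls are $\ell_i(1\pm\mu_i)$. Its vertical distances
to the hyperplanes of the floor and of the two roofs are
\begin{equation}\label{eq:h}
h_0=\zeta-\sigma M,\qquad h_\pm=H-\zeta\mp(w-M).
\end{equation}
The point $o$ is interior if and only if all of these quantities are positive.

Define $\Phi(\ell,w)=\E|w+\ell\cdot U|$. This function is convex, positively
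homogeneous, and even in each variable. In particular, $\Phi\ge|w|$ and
$\Phi\ge\Phi(\ell,0)=K(\ell)$. Where $\ell\ne0$ it is continuously
differentiable, with
\[ y:=\frac{\partial\Phi}{\partial w}=\E[\sgn(w+\ell\cdot U)],\qquad
\Phi_i:=\frac{\partial\Phi}{\partial\ell_i}=\E[U_i\sgn(w+\ell\cdot U)]. \]
By convexity and evenness, $\Phi_i\ge0$ if $\ell_i\ge0$, and $\Phi_i=0$ if
$\ell_i=0$. Homogeneity gives
\begin{equation}\label{eq:euler}
\Phi=wy+\sum_i\ell_i\Phi_i .
\end{equation}

Call a house \emph{regular} if $\omega>0$ on $B$ and $H=1+\Phi(\ell,w)$. The second
condition says that $\omega$ has mean $1$ on $B$, so a regular house has volume $\vol(B)$.

\begin{lemma}\label{l:shares}
Let $o$ be a point of a regular house, and put $\theta_i=\ell_i(\sigma-y)$. The
floor has share $h_0$, the roofs have shares $h_\pm(1\pm y)/2$, and the walls have shares
\[ \tfrac12(1\pm\mu_i)(1-\ell_i\Phi_i\pm\theta_i). \]
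\end{lemma}

\begin{proof}
For a facet that is not vertical, distance times area equals vertical distance times
the area of the projection to $\R^d$. The floor projects onto $B$. The roofs project
onto the parts of $B$ where $\pm(w+S(t))\ge0$, which occupy the fractions $(1\pm y)/2$.

For the walls, let $g(u)$ be the mean of $\omega$ over the slice $t_i=\ell_iu$ of $B$. Then
\[ \E[g(U_i)]=1,\qquad \E[g'(U_i)]=\theta_i,\qquad \E[U_ig'(U_i)]=-\ell_i\Phi_i . \]
Integrating the derivative of $(u\pm1)g(u)$ over $[-1,1]$ gives
$g(\pm1)=1-\ell_i\Phi_i\pm\theta_i$. The two walls have areas
$g(\pm1)\vol(B)/(2\ell_i)$, and the formula follows.
\end{proof}

\subsection{A Solution Separates $c$ from the Chow Body}\label{ss:nec}

Suppose that $P$ is a convex body, that $o\in P$, and that the shares of $(P,o)$ are $\nu_c$. Let $2\ell_i$
be the length of the range of $t_i$ on $P$. Let $\rho_i(\tau)$ be the area of the
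section $P\cap\{t_i=\tau\}$, divided by $\vol(P)$. We first show that these
probability densities are nearly constant.

\begin{lemma}\label{l:slab}
We have $|2\ell_i\rho_i-1|\le3/\sigma$ on the whole range of $t_i$, including its endpoints.
\end{lemma}

\begin{proof}
We omit the index $i$. Let $\rho^+$ and $\rho^-$ be the values of $\rho$ at the upper
and lower endpoints. They are positive because the walls have positive shares. The
distances from $o$ to the two walls are $(1\pm\delta)/(2\rho^\pm)$, so
\begin{equation}\label{eq:width}
2\ell=\frac{1+\delta}{2\rho^+}+\frac{1-\delta}{2\rho^-}.
\end{equation}
The function $\rho$ is log-concave by the Brunn--Minkowski inequality. Its mean on any
interval is therefore at least the geometric mean of its values at the two ends. With
$R=\sqrt{\rho^+/\rho^-}$, this gives
\[ 1\ge2\ell\sqrt{\rho^+\rho^-}=\frac{1+\delta}{2R}+\frac{(1-\delta)R}{2}, \]
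that is, $1\le R\le(1+\delta)/(1-\delta)$. Thus the minimum of $\rho$ is $\rho^-$,
and by~\eqref{eq:width},
\[ 2\ell\rho^-=\frac{1+\delta}{2R^2}+\frac{1-\delta}{2}\ge\frac{1-\delta}{1+\delta}. \]
Splitting the range at any point $\tau$ gives $1\ge2\ell\sqrt{\rho(\tau)\rho^-}$, so
$2\ell\rho(\tau)\le(1+\delta)/(1-\delta)$. The lemma follows because
$\delta\le1/\sigma\le1/160$.
\end{proof}

The next lemma is needed only if one allows the origin to lie on the boundary. We prove it in
Appendix~\ref{a:interior}.

\begin{lemma}\label{l:interior}
The point $o$ is interior to $P$.
\end{lemma}

It follows that $P$ is a polytope with exactly the prescribed facet normals.

\begin{lemma}\label{l:regular}
After a translation and a dilation, $P$ is a regular house.
\end{lemma}

\begin{proof}
Translate $P$ so that it is a house. Let $D=\{t\in B:\omega(t)\ge0\}$ be its projection to $\R^d$,
and dilate so that the mean of $\omega$ on $D$ is $1$. The difference between the areas of the $i$th pair
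of walls is
\[ \int_B\partial_i\max\{\omega,0\}=\int_D\partial_i\omega\ge(\sigma-1)\vol(D)=(\sigma-1)\vol(P). \]
By Lemma~\ref{l:slab}, this difference is at most $3\vol(P)/(\sigma\ell_i)$. Hence
$\ell_i\le3/(\sigma(\sigma-1))$, and $\omega$ varies on $B$ by at most
\[ 2(\sigma+1)L\le\frac{6d(\sigma+1)}{\sigma(\sigma-1)}<1 . \]
Since $\omega\ge1$ somewhere on $B$, it is positive on all of $B$. So $D=B$, and the house is regular.
\end{proof}

\begin{proof}[Proof that (ii) implies (iii)]
By Lemmas~\ref{l:regular} and~\ref{l:shares}, we have
$(1\pm\mu_i)(1-\ell_i\Phi_i\pm\theta_i)=1\pm\delta_i$. Adding and subtracting these
two equations gives
\begin{equation}\label{eq:walls}
\Phi_i=\mu_i(\sigma-y),\qquad \delta_i-\mu_i=\theta_i(1-\mu_i^2).
\end{equation}
Since $\Phi_i\ge0$ and $\theta_i\ge(\sigma-1)\ell_i>0$, we get $0\le\mu_i\le\delta_i$.
The second equation then gives $\mu_i\le\delta_i-\sigma\ell_i/2$, and so
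\begin{equation}\label{eq:gain}
\sigma M\le c\cdot\ell-\frac{\sigma^2}{2}\sum_i\ell_i^2 .
\end{equation}

Both roofs are facets, so $|w|<L$ and $|y|<1$. Their shares are $1/4$, so
$h_\pm=1/(2(1\pm y))$. By~\eqref{eq:h},
\[ \frac{y}{1-y^2}=h_--h_+=2(w-M). \]
We have $|w-M|\le2L$, and hence $|y|\le4L$. Therefore
\begin{equation}\label{eq:loss}
y(w-M)\le8L^2\le8d\sum_i\ell_i^2 .
\end{equation}
Equations~\eqref{eq:euler} and~\eqref{eq:walls} give $\Phi=\sigma M+y(w-M)$. Adding
\eqref{eq:gain} and~\eqref{eq:loss}, we obtain
\[ K(\ell)\le\Phi\le c\cdot\ell-\Bigl(\frac{\sigma^2}{2}-8d\Bigr)\sum_i\ell_i^2<c\cdot\ell . \]
Thus $c\notin Z_d$.
\end{proof}

\subsection{A Separating Hyperplane Yields a Solution}\label{ss:suf}

For $\ell\in\R^d$ and $H>|w|$, and with $h_0,h_\pm$ given by~\eqref{eq:h}, define
\[ G(\ell,w,H)=\max_{\mu,\zeta}\ \Bigl\{\sum_{i}\Bigl(\frac{1+\delta_i}{2}\log(1+\mu_i)
+\frac{1-\delta_i}{2}\log(1-\mu_i)\Bigr)+\frac{\log h_0}{2}+\frac{\log h_++\log h_-}{4}\Bigr\}. \]
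Up to a constant, this is the usual functional
$\max_o\int\log(\text{distance})\,d\nu_c-\log\vol(P)$ when $P$ is a regular house. The terms
$\log\ell_i$ cancel because each pair of walls has mass exactly $1$. For this reason $G$ remains
finite when the box degenerates.

The maximum is taken over the set where the arguments of all the logarithms are positive. This set is a
bounded open polytope. It is nonempty, since it contains the points with $\mu=0$ and
$0<\zeta<H-|w|$. The objective has negative definite Hessian and tends to
$-\infty$ at the boundary. Hence the maximizer is unique, and by the implicit function
theorem it depends smoothly on $(\ell,w,H)$.

At the maximizer, the derivative in $\zeta$ vanishes, so
$1/(2h_0)=1/(4h_+)+1/(4h_-)$. We can therefore write
\begin{equation}\label{eq:mult}
\frac1{2h_0}=\lambda,\qquad\frac1{4h_\pm}=\lambda\,\frac{1\pm\eta}{2},
\qquad\text{with }\lambda>0\text{ and }|\eta|<1 .
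\end{equation}
Multiplying these three equations by $h_0,h_+,h_-$ and adding them gives
\begin{equation}\label{eq:lambda}
1/\lambda=H-\sigma M-\eta(w-M).
\end{equation}
The derivative in $\mu_i$ also vanishes, which says that
\begin{equation}\label{eq:mu}
\frac{\delta_i-\mu_i}{1-\mu_i^2}=\lambda\ell_i(\sigma-\eta).
\end{equation}
Finally, the derivatives of $G$ are those of the objective at the maximizer:
\begin{equation}\label{eq:env}
\frac{\partial G}{\partial H}=\lambda,\qquad
\frac{\partial G}{\partial w}=-\lambda\eta,\qquad
\frac{\partial G}{\partial\ell_i}=-\lambda\mu_i(\sigma-\eta).
\end{equation}

Now let
\[ F(\ell,w)=G\bigl(\ell,w,1+\Phi(\ell,w)\bigr),\qquad Q=[0,4/\sigma^2]^d\times[-1/4,1/4]. \]
The function $F$ is continuous. Where $\ell\ne0$ it is differentiable, and~\eqref{eq:env} gives
\begin{equation}\label{eq:grad}
\frac{\partial F}{\partial w}=\lambda(y-\eta),\qquad
\frac{\partial F}{\partial\ell_i}=\lambda\bigl(\Phi_i-\mu_i(\sigma-\eta)\bigr).
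\end{equation}
On $Q$ we have $(\sigma+2)L\le8d/\sigma\le1/4$.

\begin{lemma}\label{l:min}
If $c\notin Z_d$, then every minimizer of $F$ on $Q$ is interior to $Q$.
\end{lemma}

\begin{proof}
We first exclude $\ell=0$. Choose $a$ with $c\cdot a>K(a)$. Since $c$ has positive
entries and $K$ is invariant under sign changes, we may assume that $a\ge0$. At $(\ell,w,H)=(0,0,1)$
the maximizer is $\mu=\delta$, $\zeta=1/2$, so $\lambda=1$ and $\eta=0$.
By~\eqref{eq:env}, as $s\downarrow0$,
\[ F(sa,0)=G(sa,0,1+sK(a))=F(0,0)+s\bigl(K(a)-c\cdot a\bigr)+o(s). \]
Thus $\min_QF<F(0,0)$. On the other hand, $F(0,w)=G(0,w,1+|w|)\ge F(0,0)$,
because for fixed $(\mu,\zeta)$ neither $h_+$ nor $h_-$ is smaller than it is at $w=0$. So a
minimizer has $\ell\ne0$, and~\eqref{eq:grad} applies to it. We check that
from each face of $Q$ there is a direction into $Q$ along which $F$ decreases.

\emph{The face $\ell_i=0$.} Here $\Phi_i=0$, and~\eqref{eq:mu} gives
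$\mu_i=\delta_i>0$. Hence $\partial F/\partial\ell_i<0$.

\emph{The face $\ell_i=4/\sigma^2$.} We have $H\le1+|w|+L$ and $|M|\le L$, so
\eqref{eq:lambda} gives $1/\lambda\le1+2|w|+(\sigma+2)L<2$. The right side
of~\eqref{eq:mu} therefore exceeds $2(\sigma-1)/\sigma^2>\delta_i$. This gives
$\mu_i(1-\delta_i\mu_i)<0$, so $\mu_i<0$. Since $\Phi_i\ge0$, we get
$\partial F/\partial\ell_i>0$.

\emph{The faces $w=\pm1/4$.} Here $|w|>L$, so $y=\pm1$. Since $|\eta|<1$, the derivative
$\partial F/\partial w$ has the sign of $w$.
\end{proof}

\begin{proof}[Proof that (iii) implies (i)]
Let $(\ell,w)$ minimize $F$ on $Q$, and let $P=P(\ell,w,1+\Phi)$. By Lemma~\ref{l:min}, all $\ell_i$ are positive.
On the box we have $\omega\ge1+\Phi-|w|-(\sigma+1)L>0$, so $P$ is regular. The
maximizer $(\mu,\zeta)$ defines an interior point $o$ of $P$.

The gradient~\eqref{eq:grad} vanishes, so $\eta=y$ and $\Phi_i=\mu_i(\sigma-y)$.
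Then~\eqref{eq:euler} gives $\Phi=\sigma M+y(w-M)$, and~\eqref{eq:lambda} gives
$\lambda=1$. By~\eqref{eq:mult} and Lemma~\ref{l:shares}, the floor has share $1/2$
and each roof has share $1/4$. For the walls, we have
$\ell_i\Phi_i=\mu_i\theta_i$, and~\eqref{eq:mu} reads
$\theta_i(1-\mu_i^2)=\delta_i-\mu_i$. Therefore
\[ (1\pm\mu_i)(1-\mu_i\theta_i\pm\theta_i)=1\pm\mu_i\pm\theta_i(1-\mu_i^2)=1\pm\delta_i . \]
So the shares of $(P,o)$ are $\nu_c$, and a dilate of $P-o$ has cone-volume measure $\nu_c$.
\end{proof}

\section{Connections to Threshold Functions}

We now give a lower bound that needs no complexity assumption. Let
$\mathcal{V}_n\subset\R_{>0}^{2n+1}$ be the set of mass vectors that define cone-volume
measures on the directions of Definition~\ref{d:nu}.

\begin{theorem}\label{t:degree}
Suppose that $\mathcal{V}_n$ is defined by a Boolean combination of conditions on the signs of
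real polynomials $f_1,\dots,f_r$. Then $\sum_j\deg f_j\ge2^{(1-o(1))n^2}$.
\end{theorem}

\subsection{From Threshold Functions to Hypersurfaces}

Assume that $d\ge2$. The hyperplanes $\{a:a\cdot x=0\}$, for $x\in\{\pm1\}^d$, cut
$\R^d$ into open chambers. Setting $x_d=1$ identifies the chambers with the Boolean
threshold functions of $d-1$ variables. By a theorem of Zuev~\cite{Zuev}, there are $2^{(1+o(1))d^2}$ of these.
Sign changes of the coordinates permute the chambers, so at
least a $2^{-d}$ fraction of them meet the open positive orthant. Call these chambers
\emph{positive}.

On the part of a positive chamber $C$ that lies in this orthant, \eqref{eq:formula} shows that $K$ agrees
with a rational function $K_C$, homogeneous of degree one. Let
$X_C\subseteq\mathbb{C}^d$ be the Zariski closure of the image of the rational map
$\nabla K_C$.

\begin{lemma}\label{l:pieces}
The sets $X_C$ are pairwise distinct irreducible hypersurfaces.
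\end{lemma}

\begin{proof}
The set $X_C$ is irreducible because it is parametrized by a rational map.
Differentiating $\nabla K(a)=\E[U\sgn(a\cdot U)]$ gives
\[ \nabla^2K(a)=\frac{2^{1-d}}{\|a\|_2}\int_{[-1,1]^d\cap a^\perp}uu^{\mathsf T}\,du , \]
which has rank $d-1$. Hence $\dim X_C=d-1$.

Next we show that $X_C$ determines $K_C$. For generic $a\in\mathbb{C}^d$, the point
$\nabla K_C(a)$ is a smooth point of $X_C$, and the tangent space there is the image
of $\nabla^2K_C(a)$. This matrix is symmetric, has rank $d-1$, and annihilates $a$ by
homogeneity. Its image is therefore $\{v:a\cdot v=0\}$. Suppose that $X_C=X_{C'}$.
For generic $a$, we then have $\nabla K_C(a)=\nabla K_{C'}(a')$ for some $a'$ at
which the same description of the tangent space holds. So $a'$ is a multiple of $a$.
The gradients are homogeneous of degree zero, so $\nabla K_C(a)=\nabla K_{C'}(a)$.
Taking the dot product with $a$ gives $K_C=K_{C'}$.

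It remains to show that $K_C$ determines $C$. Let $s_C(x)$ be the sign of $a\cdot x$ on
$C$, and put $g(x)=(\prod_ix_i)(s_C(x)-s_{C'}(x))$. If $K_C=K_{C'}$, then the polynomial
$\sum_xg(x)(a\cdot x)^{d+1}$ in $a$ is zero. Thus $g$ is orthogonal on
$\{\pm1\}^d$ to every monomial of degree $d+1$. After padding with an even power of $x_1$,
these include every character $\prod_{i\in I}x_i$ with $|I|\equiv d+1\pmod2$. The other
characters are orthogonal to $g$ because $g(-x)=(-1)^{d+1}g(x)$. Hence $g=0$, and $C=C'$.
\end{proof}

\subsection{The Degree Bound}

\begin{proof}[Proof of Theorem~\ref{t:degree}]
The masses of $\nu_c$ are affine in $c$. Substituting them into the $f_j$ gives
polynomials in $c$ of no larger degree. Let $f$ be the product of those that are not
identically zero. By Theorem~\ref{t:exact}, the signs of these factors determine whether a point of
$(0,1)^d$ belongs to $Z_d$. So $f$ vanishes on $\partial Z_d\cap(0,1)^d$.

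If $a$ has positive entries, then $\nabla K(a)\in\partial Z_d$. Moreover,
\[ \partial_iK(a)=\E\Bigl[\,|U_i|\cdot\mathbf{1}\Bigl\{\Bigl|\sum_{j\ne i}a_jU_j\Bigr|<a_i|U_i|\Bigr\}\Bigr]\in(0,1/2]. \]
Hence, for each positive chamber $C$, the rational function $f\circ\nabla K_C$
vanishes on a nonempty open subset of $\R^d$, and therefore identically. By
Lemma~\ref{l:pieces}, $f$ has a different irreducible factor over $\mathbb{C}$ for each positive
chamber. Its degree is thus at least $2^{(1-o(1))d^2}$.
\end{proof}

\appendix

\section{Hardness of the Continuous Khintchine Constant}\label{a:khin}

\begin{proof}[Proof of Lemma~\ref{l:khin}]
Dyer and Frieze~\cite{DF} proved that it is $\sharpP$-hard to compute the volume of
$\{x\in[0,1]^d:a\cdot x\le b\}$, given positive integers $a_1,\dots,a_d,b$. Let
$X=a\cdot U$. This volume equals $\Pr[X\le2b-\sum_ia_i]$. Since $X$ is symmetric and has no atoms, it
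suffices to compute $\Pr[|X|<k]$ for a given integer $k\ge0$.

For $s>0$ let $\psi(s)=sK(a_1,\dots,a_d,s)$. If $U'$ is uniform on $[-1,1]$, then
\[ s\,\E|x+sU'|=\begin{cases}s|x|&\text{if }|x|\ge s,\\ (x^2+s^2)/2&\text{if }|x|<s.\end{cases} \]
Hence $\psi'(s)=\E\max\{|X|,s\}$ and $\psi''(s)=\Pr[|X|<s]$.

The integration that gave~\eqref{eq:formula} also shows that $\Pr[X\le s]$ is a linear
combination of the functions $\max\{s-a\cdot x,0\}^d$, for $x\in\{\pm1\}^d$. Their
breakpoints are integers. So on $(k,k+1)$ the function $\psi$ is a polynomial of
degree at most $d+2$. By homogeneity, an oracle for $K$ on positive integer vectors
evaluates $\psi$ at rational points. We interpolate the polynomial from $d+3$
values, and its second derivative at $k$ is $\Pr[|X|<k]$.
\end{proof}

\section{The Origin Is an Interior Point}\label{a:interior}

\begin{proof}[Proof of Lemma~\ref{l:interior}]
Put $\eps=1/\sigma$, so that $d^2(n+1)\eps\le1/20$. Translate and rescale each
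coordinate $t_i$ so that its range on $P$ is $[-1,1]$. This does not change the shares of the walls, of
the upper boundary, or of the lower boundary. Lemma~\ref{l:slab} now says
that $|2\rho_i-1|\le3\eps$.

Let $D$ be the projection of $P$ to $\R^d$. Write
$P=\{(t,z):t\in D,\ f(t)\le z\le g(t)\}$ with $f$ convex and $g$ concave. Let
$\omega=g-f$, and let $\bar\omega=\vol(P)/|D|$ be its mean. Here $|\cdot|$ denotes volume
in the appropriate dimension. We will show that $o$ lies over the interior of $D$, strictly between the
graphs of $f$ and $g$.

\medskip\noindent\emph{Step 1: the height is nowhere much above its mean.}
Let $(p,q)\in P$. Seen from this point, the upper boundary has share
\begin{equation}\label{eq:upper}
\frac1{\vol(P)}\int_D\bigl(g(t)+(p-t)\cdot\nabla g(t)-q\bigr)\,dt\ \ge\ \frac{g(p)-q}{\bar\omega},
\end{equation}
by concavity. In the same way, the lower boundary has share at least $(q-f(p))/\bar\omega$.
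The $i$th pair of walls has share $(1-p_i)\rho_i(1)+(1+p_i)\rho_i(-1)\ge1-3\eps$. All
shares are nonnegative and their total is $d+1$. Hence
\begin{equation}\label{eq:flat}
\omega(p)\le(1+3d\eps)\,\bar\omega\qquad\text{for all }p\in D.
\end{equation}

\medskip\noindent\emph{Step 2: the projection is not thin.}
Let $\bar t$ be the projection of the centroid of $P$. A convex body
$P'\subset\R^n$ with centroid at the origin satisfies $-P'\subseteq nP'$, and therefore
\begin{equation}\label{eq:diff}
\bar t+\frac{D-D}{n+1}\subseteq D .
\end{equation}
Let $D_i^\pm=D\cap\{t_i=\pm1\}$. The wall above $D_i^\pm$ has area at least
$(1-3\eps)\vol(P)/2$, so~\eqref{eq:flat} gives $|D_i^\pm|\ge(1-6d\eps)|D|/2$. We also have
$|D_i^\pm|\le d|D|/2$, because $D$ contains a cone of height $2$ over $D_i^\pm$.

Let $\Gamma$ be the part of $\partial D$ outside all of the $D_i^\pm$, and let $N$ be the
outer unit normal of $D$. The integral of $(t-\bar t)\cdot N$ over $\partial D$ is
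$d|D|$. Each pair $D_i^\pm$ contributes at least $(1-6d\eps)|D|$ to it. Thus
\[ \int_\Gamma(t-\bar t)\cdot N\le6d^2\eps|D| . \]
Let $r_i$ be the length of a longest chord of $D$ parallel to $e_i$.
By~\eqref{eq:diff}, both points $\bar t\pm r_ie_i/(n+1)$ lie in $D$. So
$r_i|N_i|\le(n+1)(t-\bar t)\cdot N$ on $\partial D$. The projection of $D$ along $e_i$
has volume $\frac12\int_{\partial D}|N_i|$, and hence
\[ |D|\le\frac{r_i}{2}\int_{\partial D}|N_i|
\le\frac{r_id}{2}|D|+3d^2(n+1)\eps|D|\le\frac{r_id+1}{2}|D| . \]
Therefore $r_i\ge1/d$, and $D$ contains the $\ell_1$-ball of radius $1/(d(n+1))$
around $\bar t$.

\medskip\noindent\emph{Step 3: locating the origin.}
Write $o=(p,q)$. The shares of the walls give
$1\mp p_i=(1\pm\delta_i)/(2\rho_i(\pm1))\le1+5\eps$, so $|p_i|\le5\eps$. Also
$|\bar t_i|=|\int_{-1}^1\tau(\rho_i(\tau)-\frac12)\,d\tau|\le2\eps$. Hence
$\|p-\bar t\|_1\le7d\eps$, which is less than half the radius found in Step~2. It follows that $p$ is
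interior to $D$, and that $p=(1-s)\bar t+sp'$ for some $p'\in D$ and $0\le s<1/2$.

The function $\omega$ is concave and nonnegative, and $\bar t$ is the mean of the
density proportional to $\omega$. Jensen's inequality and the Cauchy--Schwarz inequality give
\[ \omega(p)>\frac{\omega(\bar t)}{2}\ge\frac{\int_D\omega^2}{2\int_D\omega}\ge\frac{\bar\omega}{2}. \]
Seen from $o$, the upper and lower boundaries each have share $1/2$.
By~\eqref{eq:upper} and its analog for $f$, each of $g(p)-q$ and $q-f(p)$ is at most
$\bar\omega/2$. Their sum is $\omega(p)>\bar\omega/2$, so both are positive. Thus $o$ is
interior to $P$.
\end{proof}

\end{document}
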